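\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof of uniqueness in the inverse Steklov problem\\ for hollow spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Gendron's theorem that the Steklov spectrum of the metric $f(x)(dx^2+g_{\mathbb S})$ on $[0,1]\times\mathbb S^{n-1}$ determines $f$ up to the reflection $x\mapsto 1-x$. The proof needs neither the multiplicities of the eigenvalues nor the boundary hypothesis on $f$ that was previously required for $n\ge3$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The inverse Steklov problem}

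Consider a smooth compact Riemannian manifold $(M,g)$ with boundary, of dimension $n\ge2$, and a real number $\lambda$ which is not a Dirichlet eigenvalue of $-\Delta_g$. Every $\psi\in H^{1/2}(\partial M)$ is the trace of exactly one solution $u\in H^1(M)$ of
\begin{equation}\label{pde}
-\Delta_g u=\lambda u .
\end{equation}
The \emph{Dirichlet-to-Neumann} (DN) map $\Lambda_g(\lambda)$ sends $\psi$ to the outward normal derivative of $u$. It is self-adjoint on $L^2(\partial M)$ and has a discrete spectrum $\sigma(\Lambda_g(\lambda))$, the \emph{Steklov spectrum}. The inverse problem asks how much of $g$ this spectrum determines; see \cite{CGGS} for a survey.

Daud\'e, Kamran and Nicoleau \cite{DKN2} proved uniqueness for a class of warped products with connected boundary. When the boundary is disconnected, each component contributes a sequence of eigenvalues, and the spectrum does not say which eigenvalue belongs to which sequence. For surfaces at $\lambda=0$, Girouard, Parnovski, Polterovich and Sher \cite{GPPS} separated these sequences asymptotically and recovered the lengths of the boundary components. In the same setting, Jin and Wang \cite{JW} showed that conical frusta are spectrally determined among flat annular surfaces.

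We consider the hollow sphere
\begin{equation}\label{metric}
M=[0,1]\times\mathbb S^{n-1},\qquad g=f(x)(dx^2+g_{\mathbb S}),
\end{equation}
where $g_{\mathbb S}$ is the metric of the unit sphere and $f$ is smooth and positive. Put $\eta(x)=1-x$. The factors $f$ and $f\circ\eta$ define isometric metrics. Gendron \cite[Theorem 1.1]{G1} proved that the Steklov spectrum determines $f$ up to this reflection when $n=2$ and $\lambda\ne0$. For $n\ge3$ he proved the same within the class of factors such that
\begin{equation}\label{Cb}
\Big|\frac{f'(x)}{f(x)}\Big|\le\frac1{n-2}\qquad\text{for }x=0\text{ and }x=1 .
\end{equation}
This restriction also appears in his local uniqueness theorem \cite{G2}.

\subsection{The main result}

We prove the following statement, which contains both parts of Gendron's theorem.

\begin{theorem}\label{main}
Let $n\ge2$, and let $g,\tilde g$ be metrics of the form \eqref{metric}, with factors $f,\tilde f$. Let $\lambda\in\mathbb R$ lie outside the Dirichlet spectra of $-\Delta_g$ and $-\Delta_{\tilde g}$, with $\lambda\ne0$ if $n=2$. The following are equivalent:
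\begin{enumerate}
\item[(i)] $f=\tilde f$ or $f=\tilde f\circ\eta$;
\item[(ii)] $\sigma(\Lambda_g(\lambda))=\sigma(\Lambda_{\tilde g}(\lambda))$, with the same multiplicities;
\item[(iii)] all but finitely many points of $\sigma(\Lambda_g(\lambda))$ belong to $\sigma(\Lambda_{\tilde g}(\lambda))$.
\end{enumerate}
\end{theorem}

Isometric metrics are isospectral, so (i)$\Rightarrow$(ii)$\Rightarrow$(iii). The proof of (iii)$\Rightarrow$(i) has three steps.

\medskip
\noindent\emph{Step 1} (Section \ref{s2}). The DN map splits into $2\times2$ blocks $L(k^2)$, where $k\in\frac{n-2}2+\mathbb N$. The eigenvalues of $L(z)$ form two branches $\tau_\pm(z)$, which are analytic on the whole real line apart from poles.

\medskip
\noindent\emph{Step 2} (Section \ref{s3}). The two branches determine $f$ up to reflection.

\medskip
\noindent\emph{Step 3} (Section \ref{s4}). Let $\tau$ be a branch of $g$. By (iii) and the pigeonhole principle, there are a branch $\tilde\tau$ of $\tilde g$ and constants $r,t$ such that
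\[
\tau(k^2)=\tilde\tau\big((rk+t)^2\big)
\]
for a set of indices $k$ of positive upper density. This identity extends to real $k$. Its left side is even in $k$, which gives $t=0$. Comparing poles then gives $r=1$.

\medskip
Step 1 comes from \cite{DKN1,G1}, and Step 2 is a shortened form of \cite[Section 3]{G1}; we prove both in full. The use of uniqueness theorems for holomorphic functions of the angular parameter is taken from \cite{Ramm,DKN1,G1}. Square roots are eliminated for this purpose in \cite[Section 4.2]{G1}, in the case $r=1$, $t=0$.

The main simplification is in Step 3. In \cite{G1}, the eigenvalues of the two metrics are matched index by index \emph{before} any analytic continuation. This requires Weyl's law, a study of how the sequences interlace, hypothesis \eqref{Cb}, and four cases, according to whether $f(0)=f(1)$ and whether $n=2$. Here we continue analytically first, with $r$ and $t$ unknown, and none of these is needed. Apart from elementary Sturm--Liouville theory, we quote only the Blaschke condition and the Borg--Marchenko theorem, on which \cite{G1} relies as well.

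\section{Reduction to a Sturm--Liouville equation}\label{s2}

\subsection{Separating the variables}

Throughout, a tilde marks the objects attached to $\tilde f$. Set
\[
\rho=\frac{n-2}2,\quad w=f^{\rho/2},\quad p=\frac{w'}w,\quad q=\frac{w''}w-\lambda f-\rho^2,\quad a=\frac1{\sqrt{f(0)}},\quad b=\frac1{\sqrt{f(1)}} .
\]
The eigenvalues of $-\Delta_{g_{\mathbb S}}$ are the numbers $k^2-\rho^2$, with $k$ in $\mathcal K=\{\rho,\rho+1,\rho+2,\dots\}$. Let $Y$ be an eigenfunction for $k^2-\rho^2$. Since
\[
f\Delta_g u=w^{-2}\partial_x(w^2\partial_xu)+\Delta_{g_{\mathbb S}}u,
\]
the function $u=w(x)^{-1}v(x)Y$ solves \eqref{pde} if and only if $v$ solves
\begin{equation}\label{ode}
v''=(q+z)v\quad\text{on }[0,1]
\end{equation}
with $z=k^2$. Moreover $\partial_xu=w^{-1}(v'-pv)Y$, and the outward unit normal is $-a\partial_x$ at $x=0$ and $b\partial_x$ at $x=1$.

\subsection{The characteristic and Weyl--Titchmarsh functions}

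For $z\in\mathbb C$, let $c(\cdot,z)$ and $s(\cdot,z)$ solve \eqref{ode} with $c(0)=1$, $c'(0)=p(0)$ and $s(0)=0$, $s'(0)=1$. Define
\[
\Delta(z)=s(1,z),\qquad D(z)=c(1,z),\qquad E(z)=(s'-ps)(1,z).
\]
The Wronskian $cs'-c's$ equals $1$, so
\begin{equation}\label{wr}
D(z)E(z)-\Delta(z)\,(c'-pc)(1,z)=1 .
\end{equation}
We use the following textbook facts \cite[Chapters 1 and 2]{PT}.

\begin{proposition}\label{SL}
The functions $\Delta,D,E$ are entire, and real on $\mathbb R$. Their values at $z=k^2$ are $O(e^{|\Re k|})$ for $k\in\mathbb C$, and $\Delta(k^2)\sim e^k/(2k)$ as $k\to+\infty$. The zeros $\alpha_1>\alpha_2>\cdots$ of $\Delta$ are real and simple, and
\[
\alpha_j\sim-\pi^2j^2,\qquad(-1)^js'(1,\alpha_j)>0,\qquad\Delta(z)=\prod_{j\ge1}\frac{z-\alpha_j}{\pi^2j^2}.
\]
\end{proposition}

If $\Delta(z)\ne0$, the solution of \eqref{ode} with $v(0)=1$ and $v(1)=0$ is $c-(D/\Delta)s$. Its derivative at $0$ is the \emph{Weyl--Titchmarsh function}
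\[
m(z)=p(0)-\frac{D(z)}{\Delta(z)} .
\]

\begin{theorem}[Borg \cite{Borg}, Marchenko \cite{Mar}; see \cite{Ben} for a short proof]\label{BM}
Two real continuous potentials on $[0,1]$ with the same Weyl--Titchmarsh function are equal.
\end{theorem}

\subsection{The DN map and its two eigenvalue branches}

For $\Delta(z)\ne0$, let $L(z)$ be the matrix of the map
\[
\big(v(0),\,v(1)\big)\longmapsto\big(-a(v'-pv)(0),\;b(v'-pv)(1)\big),
\]
where $v$ ranges over the solutions of \eqref{ode}. Replacing $f$ by $f\circ\eta$ exchanges the two coordinates, and hence the two diagonal entries of $L$.

Every solution is $v=v(0)c+\beta s$, with $\beta=(v'-pv)(0)=(v(1)-Dv(0))/\Delta$. By \eqref{wr}, it follows that $(v'-pv)(1)=(Ev(1)-v(0))/\Delta$. Therefore
\[
L=\frac1\Delta\begin{pmatrix}aD&-a\\-b&bE\end{pmatrix}.
\]
For real $z$, the eigenvalues of $L(z)$ are the values of the two \emph{branches}
\begin{equation}\label{branch}
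\tau_\pm=\frac{T\pm\sqrt R}{2\Delta},\qquad T=aD+bE,\qquad R=(aD-bE)^2+4ab .
\end{equation}
Since $R>0$ on $\mathbb R$, the branches are distinct, and their numerators are real-analytic on all of $\mathbb R$.

\begin{proposition}\label{spec}
As a set, $\sigma(\Lambda_g(\lambda))=\{\tau_+(k^2),\,\tau_-(k^2):k\in\mathcal K\}$.
\end{proposition}

\begin{proof}
Let $Y$ run through an orthonormal basis of spherical harmonics, and let $k^2-\rho^2$ be its eigenvalue. We have $\Delta(k^2)\ne0$, for otherwise $w^{-1}sY$ would be a Dirichlet eigenfunction with eigenvalue $\lambda$. The plane with basis $(w(0)^{-1}Y,0)$, $(0,w(1)^{-1}Y)$ is invariant under $\Lambda_g(\lambda)$, which acts on it by $L(k^2)$. These planes are mutually orthogonal and span $L^2(\partial M)$.
\end{proof}

\section{A characterisation by the eigenvalue branches}\label{s3}

\begin{proposition}\label{char}
Assume that $\lambda\ne0$ if $n=2$. If $g$ and $\tilde g$ have the same two branches, then $f=\tilde f$ or $f=\tilde f\circ\eta$.
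\end{proposition}

We first describe a branch at both ends of the real line.

\begin{lemma}\label{ends}
Let $\tau$ be either branch.
\begin{enumerate}
\item[(a)] As $k\to+\infty$,
\begin{equation}\label{diag}
L_{11}(k^2)=a\big(k+p(0)\big)+o(1),\qquad L_{22}(k^2)=b\big(k-p(1)\big)+o(1),
\end{equation}
and $\tau(k^2)=Ak+B+o(1)$ for some constants $A>0$ and $B\in\mathbb R$.
\item[(b)] The poles of $\tau_+$ are the $\alpha_j$ with $j$ even, and those of $\tau_-$ are the $\alpha_j$ with $j$ odd. In particular, the poles $z_1>z_2>\cdots$ of $\tau$ satisfy $z_j\sim-4\pi^2j^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $Q=\max|q|$. For $k^2>Q$, Dirichlet's principle gives
\[
-m(k^2)=\min\Big\{\int_0^1\big(v'^2+(q+k^2)v^2\big)\,dx\;:\;v\in H^1(0,1),\ v(0)=1,\ v(1)=0\Big\}.
\]
If $q+k^2$ is replaced by a constant $\kappa^2>0$, the minimum is $\kappa\coth\kappa$. Comparison with $\kappa=\sqrt{k^2\pm Q}$ yields $-m(k^2)=k+o(1)$. As $L_{11}=a(p(0)-m)$, this is the first formula in \eqref{diag}, and the second follows by reflection.

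For large $k$, by \eqref{branch}, $\tau_+(k^2)$ and $\tau_-(k^2)$ differ from the maximum and the minimum of the two diagonal entries by at most $\sqrt{ab}/\Delta(k^2)=o(1)$. The maximum, or the minimum, of two affine functions is eventually equal to one of them. This proves (a).

(b) At $\alpha_j$, identity \eqref{wr} reads $DE=1$, so $R=T^2$. Also $E=s'(1,\alpha_j)$ has the sign $(-1)^j$, hence so do $D$ and $T$. Thus $T+\sqrt R$ vanishes at $\alpha_j$ exactly for odd $j$, and $T-\sqrt R$ exactly for even $j$. The claim follows because the zeros of $\Delta$ are simple.
\end{proof}

\begin{proof}[Proof of Proposition \ref{char}]
The matrices $L$ and $\tilde L$ have the same trace and determinant. By Lemma \ref{ends}(b), $\Delta$ and $\tilde\Delta$ have the same zeros, so the product formula gives $\Delta=\tilde\Delta$. By \eqref{diag}, $\det L(k^2)\sim abk^2$, so $ab=\tilde a\tilde b$. Hence $L_{12}L_{21}=ab/\Delta^2$ is the same for both metrics. The diagonal entries therefore have the same sum and the same product, and
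\[
(L_{11}-\tilde L_{11})(L_{11}-\tilde L_{22})=0 .
\]
Both factors are meromorphic on $\mathbb C$, so one of them vanishes identically. After replacing $\tilde f$ by $\tilde f\circ\eta$ if necessary, we have $L_{11}=\tilde L_{11}$. Now \eqref{diag} gives $a=\tilde a$ and $p(0)=\tilde p(0)$. Thus $m=\tilde m$, and $q=\tilde q$ by Theorem \ref{BM}.

If $n=2$, then $q=-\lambda f$ with $\lambda\ne0$, so $f=\tilde f$. If $n\ge3$, then $w$ and $\tilde w$ are positive solutions of
\[
y''=(q+\rho^2)y+\lambda y^{1+2/\rho}
\]
with the same value and derivative at $0$. Hence $w=\tilde w$, and again $f=\tilde f$.
\end{proof}

\section{Uniqueness of the eigenvalue branches}\label{s4}

\begin{proposition}\label{uniq}
If all but finitely many points of $\sigma(\Lambda_g(\lambda))$ belong to $\sigma(\Lambda_{\tilde g}(\lambda))$, then $g$ and $\tilde g$ have the same two branches.
\end{proposition}

We shall use the Blaschke condition in the following form (apply \cite[Theorem 15.23]{Rudin} in the variable $\frac{k-1}{k+1}$). A bounded holomorphic function on $\{\Re k>0\}$ is identically zero if it vanishes on a set $\mathcal L\subset[1,\infty)$ with $\sum_{k\in\mathcal L}1/k=\infty$. The next lemma transfers this property to the branches.

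\begin{lemma}\label{cont}
Let $\tau$ and $\tilde\tau$ be branches of $g$ and $\tilde g$, and let $r>0$, $t\in\mathbb R$. Suppose that
\begin{equation}\label{key}
\tau(k^2)=\tilde\tau\big((rk+t)^2\big)
\end{equation}
on a set $\mathcal L\subset[1,\infty)$ with $\sum_{k\in\mathcal L}1/k=\infty$. Then \eqref{key} holds for all real $k$ with $|k|$ large.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the ring of entire functions $F$ such that $|F(k)|\le Ce^{C|\Re k|}$ for some $C$. An element of $\mathcal E$ which vanishes on $\mathcal L$ is zero, by the Blaschke condition for $e^{-Ck}F(k)$.

Write $\ell=rk+t$. The four functions
\[
H_{\varepsilon,\delta}(k)=\tilde\Delta(\ell^2)\Big(T(k^2)+\varepsilon\sqrt{R(k^2)}\Big)-\Delta(k^2)\Big(\tilde T(\ell^2)+\delta\sqrt{\tilde R(\ell^2)}\Big),\qquad\varepsilon,\delta\in\{1,-1\},
\]
are real-analytic on $\mathbb R$. One of them is
\[
H(k)=2\Delta(k^2)\tilde\Delta(\ell^2)\big(\tau(k^2)-\tilde\tau(\ell^2)\big),
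\]
which vanishes on $\mathcal L$. The polynomial $\prod_{\varepsilon,\delta}(X-H_{\varepsilon,\delta})$ is even in each of the two square roots, so its coefficients belong to $\mathcal E$ by Proposition \ref{SL}.

We may therefore choose a monic $P\in\mathcal E[X]$ of least degree such that $P(H)=0$ on $\mathbb R$. Its constant coefficient vanishes on $\mathcal L$, so it is zero. Thus $P=XP_1$ with $P_1$ monic, and $H\cdot P_1(H)=0$. By minimality, the real-analytic function $P_1(H)$ is not identically zero. Hence $H=0$ on $\mathbb R$. Finally, $\Delta(k^2)\tilde\Delta(\ell^2)\ne0$ for large $|k|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{uniq}]
Fix a branch $\tau$ of $g$. As the two branches of $g$ are distinct, it suffices to show that $\tau$ is a branch of $\tilde g$.

\medskip
\noindent\emph{An affine relation between the indices.}
By Proposition \ref{spec}, for every large $k\in\mathcal K$ there is $\ell_k\in\mathcal K$ such that $\tau(k^2)$ equals $\tilde\tau_+(\ell_k^2)$ or $\tilde\tau_-(\ell_k^2)$. Since $\tau(k^2)\to\infty$, we have $\ell_k\to\infty$. For one of the two branches, call it $\tilde\tau$, the equality $\tau(k^2)=\tilde\tau(\ell_k^2)$ holds on a set $\mathcal L\subset\mathcal K\cap[1,\infty)$ of upper density at least $1/2$. This has two consequences:
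\begin{itemize}
\item $\sum_{k\in\mathcal L}1/k=\infty$, for otherwise $\mathcal L$ would have density zero;
\item for some $d\in\{1,2\}$, the set $\mathcal L$ contains infinitely many pairs $k,k+d$, for otherwise its upper density would be at most $1/3$.
\end{itemize}
Let $A,B$ and $\tilde A,\tilde B$ be the constants of Lemma \ref{ends}(a) for $\tau$ and $\tilde\tau$. As $k\to\infty$ in $\mathcal L$,
\[
\ell_k=rk+t+o(1),\qquad\text{where}\quad r=A/\tilde A>0,\quad t=(B-\tilde B)/\tilde A .
\]
Along the pairs above, the integers $\ell_{k+d}-\ell_k$ tend to $rd$, so $2r\in\mathbb Z$. Since $\mathcal K\subset\frac12\mathbb Z$, the numbers $\ell_k-rk$ lie in $\frac14\mathbb Z$. They converge to $t$, so they equal $t$ for all large $k\in\mathcal L$. By Lemma \ref{cont}, identity \eqref{key} holds for all real $k$ with $|k|$ large.

\medskip
\noindent\emph{Parity gives $t=0$.}
The left side of \eqref{key} takes the same value at $k$ and $-k$. Hence, as $k\to+\infty$,
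\[
0=\tilde\tau\big((rk+t)^2\big)-\tilde\tau\big((rk-t)^2\big)=2\tilde At+o(1),
\]
and $t=0$.

\medskip
\noindent\emph{The poles give $r=1$.}
We now have $\tau(z)=\tilde\tau(r^2z)$ for large positive $z$. Both sides are quotients of real-analytic functions on $\mathbb R$, so they agree on $\mathbb R$ and have the same poles. In the notation of Lemma \ref{ends}(b), this means that $\tilde z_j=r^2z_j$ for all $j$. Both $z_j$ and $\tilde z_j$ are asymptotic to $-4\pi^2j^2$. Therefore $r=1$ and $\tau=\tilde\tau$.
\end{proof}

Propositions \ref{uniq} and \ref{char} give (iii)$\Rightarrow$(i), and Theorem \ref{main} is proved.

\end{document}
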